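\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The arc criterion for Serre fibrations]{A short proof of the arc criterion for Serre fibrations of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\R^m\to\R^n$ be a polynomial map and $D$ be a small ball of regular values of $f$. According to a theorem of Ishikawa and Nguyen, finitely many arcs issuing from the center of $D$ decide whether $f$ is a Serre fibration over $D$. We give a short proof that uses only textbook topology. It deforms compact sets along the fibers into a fixed ball and then lifts homotopies by an explicit formula. Their criterion by relative homotopy groups follows. An example shows that regularity is needed over the whole of $D$, as in the original proof, and not only at its center.
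\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial map $f:\R^m\to\R^n$, where $m>n>0$. As $f$ need not be proper, its fibers can change their topology near a regular value. For complex polynomials in two variables, H.V.~H\`a and D.T.~L\^e detected this change by the Euler characteristic~\cite{HL84}, and C.~Joi\c{t}a and M.~Tib\u{a}r found criteria for families of real and complex curves with several parameters~\cite{JT17,JT18}. For fibers of arbitrary dimension, one can ask instead where the homotopy lifting property fails. G.~Meigniez answered this for submersions in terms of vanishing and emerging cycles~\cite{Mei02}. Building on his work, M.~Ishikawa and T.-T.~Nguyen reduced the question for polynomial maps to finitely many arcs~\cite{IN22}.

The purpose of this paper is to prove their theorem directly. The setting, recalled in Section~\ref{sec21}, is as follows. The target is stratified so that $f$ is locally trivial over each stratum, and $D$ is an open ball of regular values with center $t_0$ such that $S\cup\{t_0\}$ is simply connected for every stratum $S$ of $D$. For each $S\ne\{t_0\}$ we fix an arbitrary simple arc $\delta_S\subset S\cup\{t_0\}$ issuing from $t_0$, called an {\it s-arc}.

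\begin{thm}[{\cite[Theorem 1.1]{IN22}}]\label{thm1}
The map $f$ is a Serre fibration over $D$ if and only if it is a Serre fibration over each of the arcs $\delta_S$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{IN22}}]\label{thm2}
The map $f$ is a Serre fibration over $D$ if and only if it has no vanishing component at $t_0$ and the sets $\pi_i(f^{-1}(\delta_S),f^{-1}(t_0),x_0)$ are trivial for all $S$, all $i\geq1$ and all $x_0\in f^{-1}(t_0)$.
\end{thm}

The regularity hypothesis needs a comment. The statements in~\cite{IN22} speak of a small ball around a regular value $t_0$, and the proofs use that $f$ is a submersion over this ball; see for instance the proof of Lemma~3.6 there. We have made this explicit. It holds for all small balls unless critical values accumulate at $t_0$. In that remaining case both statements can fail, as Example~\ref{ex1} shows, so the hypothesis has to be read in this way.

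In~\cite{IN22}, Theorem~\ref{thm1} is deduced from Theorem~\ref{thm2}. The latter rests on Theorem~A and Corollaries~14 and~19 of~\cite{Mei02}, on a chain of four isomorphisms of relative homotopy sets, and on moving vanishing and emerging cycles across triangles in $D$. None of these is used here. We look instead at the set $W$ of values $t$ near $t_0$ whose fiber deformation retracts onto its intersection with one fixed large ball. Membership in $W$ spreads along any path over which $f$ is a Serre fibration, hence from $t_0$ to the arcs and from the arcs to the strata. It remains to see that $f$ is a Serre fibration over $W$, and this takes one patching argument and the formula~\eqref{eqlift}.

Several ingredients have precedents. The comparison of a fiber with its part in a large ball comes from~\cite[Section 3.1]{IN22}, and the condition defining $W$ also occurs in the proof of~\cite[Theorem 5.1]{IN24}. The fibration property over $W$ is a statement of a known type: compare \cite[Theorem A]{Mei02}, the lemma of M.~Weiss on microfibrations~\cite[Lemma 2.2]{Wei05}, and its extension by G.~Raptis~\cite{Rap17}. We prove it from scratch. The device in Lemma~\ref{lemglobal} of choosing several covers first and disjoint refinements afterwards is borrowed from selection theory, cf.~\cite{Usp98}.

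Section~2 fixes the setting and constructs a transport between fibers. The set $W$ is studied in Section~3, and the two theorems are proved in Section~4. Section~5 contains the example, which is not needed for the proofs.

\section{Preliminaries}

We write $I=[0,1]$ and $F_t=f^{-1}(t)$, and $B_R\subset\R^m$ is the closed ball of radius $R$ about the origin. A {\it weak equivalence} is a map inducing a bijection on $\pi_0$ and isomorphisms on all homotopy groups at all base points. We say that $f$ is a Serre fibration {\it over $Y$} if $f:f^{-1}(Y)\to Y$ has the homotopy lifting property for cubes. Empty fibers are allowed. We use the following standard facts~\cite{tD08,Hat02}.
\begin{itemize}
\item[(F1)] Being a Serre fibration over $Y$ is a local property on $Y$, and it passes to subsets of $Y$. In particular, locally trivial maps have it.
\item[(F2)] For a Serre fibration with base $I$, the inclusion of any fiber into the total space is a weak equivalence.
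\item[(F3)] If the inclusion of a subcomplex into a CW complex is a weak equivalence, then the subcomplex is a strong deformation retract.
\end{itemize}
Also, a semi-algebraic set is locally path-connected and has finitely many connected components, each of them semi-algebraic~\cite{BCR98}.

\subsection{Strata and s-arcs}\label{sec21}

As in~\cite[Section 2.1]{IN22}, let
\[
\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_d=\R^n
\]
be closed semi-algebraic sets such that each $Z_i\setminus Z_{i-1}$ is a smooth submanifold over which $f$ is locally trivial. The {\it strata} of an open ball $D$ with center $t_0$ are the finitely many connected components of the sets $D\cap(Z_i\setminus Z_{i-1})$. Until the end of Section~4 we assume that $f$ is a submersion on $f^{-1}(D)$ and that $S\cup\{t_0\}$ is simply connected for every stratum $S$. In particular, $t_0$ lies in the closure of every stratum. An s-arc of $S$ is the image of an embedding $\gamma:I\to S\cup\{t_0\}$ with $\gamma(0)=t_0$.

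The map $f$ has a {\it vanishing component at $t_0$} if there are values $t_k\to t_0$ and connected components of the $F_{t_k}$ whose distances from the origin tend to infinity \cite[Definition 2.1]{IN24}.

\subsection{Transport between fibers}\label{sec22}

Fix $c\in D$. By the semi-algebraic Sard theorem, the proper function $\|x\|^2$ on $F_c$ has finitely many critical values. Choose $R>0$ with $R^2$ greater than all of them. The gradient flow shows that $F_c\cap B_R$ is a deformation retract of $F_c$. The critical set of $f|_{\partial B_R}$ is compact and misses $F_c$, so its image misses an open ball $U\subset D$ centered at $c$. Put
\[
E=f^{-1}(U),\qquad A=E\cap B_R,\qquad A_t=F_t\cap B_R.
\]
The next lemma is Ehresmann's classical construction.

\begin{lemma}\label{lemtau}
There are an open set $\Omega\subset E\times U$ and a continuous map $\tau:\Omega\to E$ with $f(\tau(x,t))=t$ such that the following hold, the left-hand sides being defined in each case:
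\begin{itemize}
\item[(1)] $\tau(x,f(x))=x$ for $x\in E$;
\item[(2)] $\tau(\tau(x,t),f(x))=x$ for $(x,t)\in\Omega$;
\item[(3)] $\tau(x,t)\in A$ for $(x,t)\in A\times U$.
\end{itemize}
In particular, $\tau:A_c\times U\to A$ is a homeomorphism over $U$.
\end{lemma}

\begin{proof}
Both $f$ and $f|_{\partial B_R}$ are submersions over $U$. By a partition of unity, the coordinate vector fields of $U$ lift to smooth vector fields $\xi_1,\dots,\xi_n$ on $E$ tangent to $\partial B_R$. Given $(x,t)$, put $v=t-f(x)$, and let $\tau(x,t)$ be the point at time $1$ on the integral curve of $\sum v_j\xi_j$ starting at $x$. It exists on an open set $\Omega$ and depends continuously on $(x,t)$. The curve covers the segment $L$ from $f(x)$ to $t$. Property~(1) is the case $v=0$, and (2) is obtained by running the curve backwards. A curve starting in $A$ cannot cross $\partial B_R$, so it stays in the compact set $B_R\cap f^{-1}(L)$. This gives~(3).
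\end{proof}

\section{Fibrations near a regular value}

Keeping the notation of Section~\ref{sec22}, we define
\[
W=\{t\in U\mid \text{the inclusion $A_t\subset F_t$ is a weak equivalence}\}.
\]
Note that $c\in W$. The goal of this section is the following statement, which does not involve the stratification.

\begin{thm}\label{thmW}
The set $W$ has the following properties.
\begin{itemize}
\item[(1)] The map $f$ is a Serre fibration over $W$.
\item[(2)] If $f$ is a Serre fibration over a path-connected set $Y\subset U$ that meets $W$, then $Y\subset W$.
\end{itemize}
\end{thm}

\subsection{Compression along the fibers}

A {\it compression} of a subset $X\subset E$ is a continuous map $\rho:X\times I\to E$ such that
\[
\rho(x,0)=x,\qquad \rho(x,1)\in A,\qquad f(\rho(x,s))=f(x),
\]
and $\rho(x,s)=x$ whenever $x\in X\cap A$.

\begin{lemma}\label{lemlocal}
For $t\in W$, some open neighborhood $O_t$ of $F_t$ in $E$ has a compression $\rho_t$.
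\end{lemma}

\begin{proof}
Since $F_t$ is transverse to $\partial B_R$, the pair $(F_t,A_t)$ can be triangulated. By (F3) there is a strong deformation retraction $r:F_t\times I\to F_t$ onto $A_t$. Set
\[
\rho_t(x,s)=\tau\bigl(r(\tau(x,t),s),\,f(x)\bigr).
\]
This is defined on an open subset of $E\times I$ containing $F_t\times I$. As $I$ is compact, that subset contains $O_t\times I$ for an open set $O_t\supset F_t$. By Lemma~\ref{lemtau}~(2) and~(3), $\rho_t$ is a compression.
\end{proof}

\begin{lemma}\label{lemglobal}
Every compact set $C\subset f^{-1}(W)$ has a compression.
\end{lemma}

\begin{proof}
Put $T=f(C)$ and $N=2^n$. We compress in $N$ rounds, and first choose compact sets $C=C_0\subset C_1\subset\dots\subset C_N\subset f^{-1}(T)$ in which the rounds will take place.

Suppose that $C_{i-1}$ is given. For $t\in T$, the compact set $f(C_{i-1}\setminus O_t)$ misses $t$. Hence $C_{i-1}\cap f^{-1}(V)\subset O_t$ for some closed ball $V$ centered at $t$, and we write $\rho_V=\rho_t$. Take a finite family $\mathcal V_i$ of such balls whose interiors cover $T$, and set
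\[
C_i=\bigcup_{V\in\mathcal V_i}\rho_V\bigl((C_{i-1}\cap f^{-1}(V))\times I\bigr).
\]

Now tile $\R^n$ by the closed cubes of side $\ve$ centered at the points $\ve a$, $a\in\Z^n$. Color them with the colors $1,\dots,N$ according to the class of $a$ in $(\Z/2\Z)^n$, and keep only the finitely many cubes that meet $T$. For such a cube $Q$, let $Q'$ be the concentric closed cube of side $3\ve/2$, and let $\lambda_Q:\R^n\to I$ be a continuous function equal to $1$ on $Q$ and to $0$ outside $Q'$. Enlarged cubes of the same color are disjoint. By the Lebesgue number lemma we can take $\ve$ so small that, for every $i$ and every $Q$ of color $i$, the cube $Q'$ lies in a ball $V(Q)\in\mathcal V_i$. Define continuous maps $\psi_i:C_{i-1}\times I\to C_i$ by
\[
\psi_i(x,s)=
\begin{cases}
\rho_{V(Q)}\bigl(x,\,s\lambda_Q(f(x))\bigr) & \text{if $f(x)\in Q'$ for a cube $Q$ of color $i$},\\
x & \text{otherwise}.
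\end{cases}
\]
The homotopy $\psi_i$ starts at the inclusion, preserves $f$, and fixes the points of $A$. It brings into $A$ every point lying over a cube of color $i$. Since the cubes cover $T$, performing $\psi_1,\dots,\psi_N$ one after another gives a compression of $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmW}}

\begin{proof}[Proof of {\rm (1)}]
Let $H:I^k\times I\to W$ and $h:I^k\to E$ be continuous maps with $f(h(p))=H(p,0)$. Take a compression $\rho$ of $h(I^k)$ and put $h_r(p)=\rho(h(p),r)$. The pairs $(h_r(p),H(p,0))$ belong to the open set $\Omega$ by Lemma~\ref{lemtau}~(1). By compactness, there is $\ve\in(0,1)$ such that $(h_r(p),H(p,s))\in\Omega$ for all $p\in I^k$, $r\in I$ and $s\leq\ve$. Set
\begin{equation}\label{eqlift}
\tilde H(p,s)=\tau\bigl(h_{\min\{s/\ve,\,1\}}(p),\,H(p,s)\bigr).
\end{equation}
This is defined for $s\geq\ve$ as well, because $h_1(p)\in A$. It satisfies $f\circ\tilde H=H$ and $\tilde H(p,0)=h(p)$.
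\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Let $\gamma:I\to Y$ be a path. The pullbacks $\gamma^*A\subset\gamma^*E$ are both Serre fibrations over $I$, the first being trivial by Lemma~\ref{lemtau}. By (F2), the maps $A_{\gamma(s)}\to\gamma^*A$ and $F_{\gamma(s)}\to\gamma^*E$ are weak equivalences. Hence $\gamma(s)\in W$ if and only if $\gamma^*A\subset\gamma^*E$ is a weak equivalence, and this condition does not depend on $s$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Necessity follows by restriction. Suppose that $f$ is a Serre fibration over each $\delta_S$. Let $G$ be the union of the open subsets of $D$ over which $f$ is a Serre fibration. By (F1), $f$ is a Serre fibration over $G$. We first show that $t_0\in G$, which already gives the conclusion for a smaller ball, and then that $G=D$.

\smallskip
{\it Step 1: $t_0\in G$.} Take $U$ and $W$ for $c=t_0$. For a stratum $S$, let $P$ be the path component of $t_0$ in $(S\cup\{t_0\})\cap U$. By local path-connectedness, $P$ is open in $S\cup\{t_0\}$. We claim that $P\subset W$. If $t_0\in S$, this is Theorem~\ref{thmW}~(2) with $Y=P$. If $t_0\notin S$, the same theorem applied to an initial subarc of $\delta_S$ shows that $P\cap S$ meets $W$. Moreover, $P\cap S$ is path-connected, by the Mayer--Vietoris sequence
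\[
0=H_1(S\cup\{t_0\})\to\tilde H_0(P\cap S)\to\tilde H_0(P)\oplus\tilde H_0(S)=0.
\]
So Theorem~\ref{thmW}~(2) with $Y=P\cap S$ proves the claim. As there are finitely many strata, $W$ is a neighborhood of $t_0$, and $t_0\in G$ by Theorem~\ref{thmW}~(1).

\smallskip
{\it Step 2: $G=D$.} Otherwise, take the least $i$ with $D\setminus G\subset Z_i$. Some stratum $S\subset Z_i\setminus Z_{i-1}$ is then not contained in $G$. It meets $G$ by Step~1 and is connected, so there is a point $c\in S\setminus G$ in the closure of $S\cap G$. Take $U$ and $W$ for this $c$. Choose an open neighborhood $V\subset U$ of $c$ with $V\cap Z_i=V\cap S$ and $(V,V\cap S)\cong(\R^n,\R^k)$, and a point $a\in V\cap S\cap G$.

Theorem~\ref{thmW}~(2) gives $V\cap S\subset W$. The set $(V\setminus S)\cup\{a\}$ lies in $G$ and, in the chart, is star-shaped about $a\in W$. By the same theorem it lies in $W$ too. Thus $V\subset W$, and Theorem~\ref{thmW}~(1) gives $c\in G$, a contradiction.
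\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $U$ and $W$ for $c=t_0$. If $f$ is a Serre fibration over $D$, the relative homotopy sets are trivial by (F2). Also $W=U$ by Theorem~\ref{thmW}~(2), so every component of every fiber over $U$ meets $B_R$, and there is no vanishing component.

Conversely, assume the two conditions. Let $\gamma$ parametrize $\delta_S$, choose $b>0$ with $\gamma([0,b])\subset U$, and put $X=f^{-1}(\delta_S)$ and $X'=X\setminus F_{t_0}$. Local triviality over $S$ gives $X'\cong F_{\gamma(1)}\times(0,1]$. We claim that $F_{\gamma(s)}\subset X$ is a weak equivalence for every $s\in I$.

For $s=0$, it only remains to see that every path component of $X$ meets $F_{t_0}$. As there is no vanishing component, every path component of $X'$ has a limit point in $F_{t_0}$. This suffices, because $X$ is locally homeomorphic to $I\times\R^{m-n}$ and so has closed path components.

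For $s>0$, it suffices to treat the inclusion $X'\subset X$. Let $C\subset X$ be compact. Since $\Omega$ is a neighborhood of $(C\cap F_{t_0})\times\{t_0\}$, for small $\ve>0$ we can define a homotopy $C\times I\to X$ by
\[
(x,r)\mapsto
\begin{cases}
\tau(x,\gamma(r\ve)) & \text{if $f(x)\in\gamma([0,r\ve])$},\\
x & \text{otherwise}.
\end{cases}
\]
It moves $C$ into $X'$ and keeps $C\cap X'$ in $X'$. Hence every map $(I^k,\partial I^k)\to(X,X')$, $k\geq0$, is homotopic as a map of pairs to a map into $X'$. The claim follows.

For $s\leq b$, the set $A^b=A\cap f^{-1}(\gamma([0,b]))$ deformation retracts onto $A_{\gamma(s)}$ by Lemma~\ref{lemtau}. By the claim, $\gamma(s)\in W$ if and only if $A^b\subset X$ is a weak equivalence. Since $\gamma(0)\in W$, we get $\gamma([0,b])\subset W$. So $f$ is a Serre fibration over the s-arc $\gamma([0,b])$ by Theorem~\ref{thmW}~(1), and Theorem~\ref{thm1} applies to these shorter arcs.
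\end{proof}

\section{An example}

\begin{ex}\label{ex1}
We show that Theorems~\ref{thm1} and~\ref{thm2} become false if only the center of $D$ is required to be a regular value, however small $D$ is. Define $f:\R^4\to\R^2$ by
\[
f(x,y,z,u)=(f_1,u),\qquad f_1=u^2z^3-z(1+uy)^2-x(1+uy)^3.
\]
Let $(v,u)$ be the coordinates of the target and $t_0=(0,0)$. Stratify $\R^2$ by the origin, the four open half-axes and the four open quadrants. For every ball $D$ centered at $t_0$, the sets $S\cup\{t_0\}$ are convex.

On $\{u=0\}$ we have $f_1=-x-z$. On $\{u\neq0\}$ we use the coordinates $X=ux$, $Y=1+uy$, $Z=uz$ and $u$, in which
\[
uf_1=g(X,Y,Z):=Z^3-ZY^2-XY^3.
\]
The critical set of $g$ is the $X$-axis. Hence the critical values of $f$ are the points $(0,u)$ with $u\ne0$, and $t_0$ is a regular value.

\begin{claim}\label{claim1}
The map $f$ is trivial over each stratum, and its fibers are contractible.
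\end{claim}

\begin{proof}
Both assertions are clear over $\{u=0\}$. For $u\ne0$, the new coordinates identify $F_{(v,u)}$ with $g^{-1}(uv)$. If also $v\ne0$, scaling $(Y,Z)$ by $(uv)^{-1/3}$ identifies this with $g^{-1}(1)$. This gives the trivializations.

Scaling $(Y,Z)$ also contracts $g^{-1}(0)$ onto the $X$-axis, and identifies $g^{-1}(1)$ with the open subset $M=\{g>0\}$ of the cylinder $\{Y^2+Z^2=1\}$. The projection $(X,Y,Z)\mapsto(Y,Z)$ maps $M$ onto the circle minus the point $(0,-1)$, and its fibers are half-lines or lines. A partition of unity gives a section, onto which $M$ deformation retracts linearly. So $M$ is contractible.
\end{proof}

\begin{claim}\label{claim2}
The map $f$ is a Serre fibration over every s-arc $\delta$.
\end{claim}

\begin{proof}
Weiss's lemma~\cite[Lemma 2.2]{Wei05} says that a map with weakly contractible fibers is a Serre fibration provided that, for every homotopy $H$ from $I^k\times I$ to the base, every lift $h$ of $H(\cdot,0)$ extends to a lift on $I^k\times[0,\ve]$ for some $\ve>0$. We check this condition over $\delta$.

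If $\delta$ is not contained in $\{v=0\}$, it consists of regular values. Construct $\tau$ as in Lemma~\ref{lemtau} on the open set of regular points of $f$, ignoring $B_R$. Then $\tau(h(p),H(p,s))$ is a lift for small $s$.

If $\delta\subset\{v=0\}$, consider the vector fields
\[
\partial_u-\frac{x\partial_x+y\partial_y+z\partial_z}{u}
\qquad\text{and}\qquad
\partial_u+\frac{\partial f_1/\partial u}{(1+uy)^3}\,\partial_x,
\]
whose domains cover $\R^4$. The first annihilates $uf_1$ and the second annihilates $f_1$. A partition of unity gives a vector field $\xi$ on $\R^4$ such that $\xi u=1$ and $\xi f_1$ is a smooth multiple of $f_1$. Its flow preserves $\{f_1=0\}$. Flowing from $h(p)$ for the time $u(H(p,s))-u(H(p,0))$ gives a lift for small $s$.
\end{proof}

\begin{claim}\label{claim3}
The map $f$ is not a Serre fibration over any neighborhood of $t_0$.
\end{claim}

\begin{proof}
Otherwise, fixing a small $u>0$, we find that $g$ is a Serre fibration over some interval $[0,\ve]$. The path $\alpha_0(r)=(0,r,0)$, $-1\leq r\leq1$, in $g^{-1}(0)$ then extends to a continuous family of paths $\alpha_s$ in $g^{-1}(s)$. For small $s>0$, we have $|X|<3/8$ along $\alpha_s$, and the wedge $\{Y>0,\ Z<Y/2\}$ contains $\alpha_s(1)$ but not $\alpha_s(-1)$. So $\alpha_s$ meets the boundary of the wedge. At such a point, either $Y=0$, $Z\leq0$ and $g=Z^3\leq0$, or $Z=Y/2\geq0$ and $g=-(X+3/8)Y^3\leq0$. Both contradict $g=s>0$.
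\end{proof}

The fiber $F_{(v,u)}$ is connected and contains $(-v,0,0,u)$, so $f$ has no vanishing component at $t_0$. Together with Claim~\ref{claim2} and (F2), this shows that $f$ satisfies the criteria of both theorems. By Claim~\ref{claim3}, it is nevertheless not a Serre fibration over $D$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{tD08} T.~tom Dieck, {\it Algebraic Topology}, European Mathematical Society, Z\"urich, 2008.

\bibitem{HL84} H.V.~H\`a and D.T.~L\^e, {\it Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam. {\bf 9} (1984), 21--32.

\bibitem{Hat02} A.~Hatcher, {\it Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{IN22} M.~Ishikawa and T.-T.~Nguyen, {\it Relative homotopy groups and Serre fibrations for polynomial maps}, arXiv:2208.10055.

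\bibitem{IN24} M.~Ishikawa and T.-T.~Nguyen, {\it Atypical values at infinity of real polynomial maps with $2$-dimensional fibers}, arXiv:2404.12709.

\bibitem{JT17} C.~Joi\c{t}a and M.~Tib\u{a}r, {\it Bifurcation values of families of real curves}, arXiv:1403.4808.

\bibitem{JT18} C.~Joi\c{t}a and M.~Tib\u{a}r, {\it Bifurcation set of multi-parameter families of complex curves}, arXiv:1512.07499.

\bibitem{Mei02} G.~Meigniez, {\it Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. {\bf 354} (2002), 3771--3787.

\bibitem{Rap17} G.~Raptis, {\it On Serre microfibrations and a lemma of M.~Weiss}, Glasgow Math. J. {\bf 59} (2017), 649--657.

\bibitem{Usp98} V.V.~Uspenskij, {\it A selection theorem for $C$-spaces}, Topology Appl. {\bf 85} (1998), 351--374.

\bibitem{Wei05} M.~Weiss, {\it What does the classifying space of a category classify?}, Homology Homotopy Appl. {\bf 7} (2005), 185--195.

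\end{thebibliography}

\end{document}
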